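\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title{Hopf algebras of odd square-free dimension with a large prime factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ be an odd square-free integer and $q>(2m)^{46}$ a prime. We prove that a Hopf algebra of dimension $mq$ over an algebraically closed field of characteristic zero, or its dual, has a nontrivial central group-like element. It follows that, for every $k$ and almost all products $n$ of $k$ distinct primes, every Hopf algebra of dimension $n$ is semisimple.
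\end{abstract}

\maketitle

\section{Introduction}

The classification of Hopf algebras by dimension, over an algebraically closed field of characteristic zero, goes back to Kaplansky's conjectures. One of them was settled by Zhu \cite{Z}, who showed that a Hopf algebra of prime dimension is a group algebra. Later work has treated dimensions with few prime factors, one family at a time. For instance, Beattie, Garc\'ia, Ng and Roat \cite{BGNR} determined the nonsemisimple Hopf algebras of dimension $8p$ with the Chevalley property, and Ng and Wang \cite{NW} recently finished the nonsemisimple case in dimension $24$.

Every known nonsemisimple Hopf algebra has dimension divisible by the square of a prime. Andruskiewitsch \cite[Question 6.5]{A} asked whether all Hopf algebras of square-free dimension are semisimple. The answer is positive for pointed Hopf algebras \cite{AN} and for quasitriangular ones \cite{BYZ}. Without such hypotheses it is positive in dimension $2p$ \cite{Ng}, in dimension $30$ \cite{F}, and, by a recent theorem of Zhen, Liu and Yu \cite{ZLY}, in dimension $pq$. We know of no square-free dimension with more than three prime factors for which the question has been answered.

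This paper answers it for dimensions with any number of prime factors, provided that these are far enough apart. The main result is an analogue of a familiar use of Sylow's theorems. \emph{If $m$ is odd and square-free and $q>(2m)^{46}$ is prime, then every Hopf algebra of dimension $mq$, or its dual, has a nontrivial central group-like element} (Theorem \ref{thm:main}). Nothing is assumed about the coradical or the antipode. The question in dimension $mq$ is thus reduced to the divisors of $m$. By induction, it has a positive answer for almost all products of $k$ distinct primes, for every $k$ (Corollary \ref{cor:density}). The question for arbitrary square-free dimension remains open: our proof needs both the oddness and the large prime. We have not tried to optimize the exponent $46$.

Several of the tools adapt earlier ideas. Reducing the trace of a rotation modulo a prime comes from the Cauchy theorem of Kashina, Sommerh\"auser and Zhu \cite{KSZ} for semisimple Hopf algebras; see \cite{KMN} for related traces in the nonsemisimple case. One of our rotations is the cyclic operator of Connes and Moscovici \cite{CM}. Proposition \ref{prop:blocks} is modelled on Brauer's second main theorem. The numbers $f_\psi$ extend the formal codegrees of a fusion category \cite{O}. The idempotent of Subsection \ref{ss:nu} was studied in \cite{KMS} and is also used in \cite{ZLY}. The search for a symmetric subcategory of the center follows \cite{ENO}.

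Section \ref{sec:prel} fixes notation and studies a natural automorphism of Yetter--Drinfeld modules. Section \ref{sec:char} concerns the irreducible characters of the Grothendieck ring. In Section \ref{sec:mq} we attach such a character to the prime $q$. It either produces a central group-like element directly, or it forces a projective Yetter--Drinfeld module to have dimension divisible by $q$. In the second case the modules of small dimension generate a proper subcategory, and the theorem follows from a study of its centralizer. The consequences for square-free dimension are drawn in Section \ref{sec:sqfree}.

\section{Preliminaries}\label{sec:prel}

\subsection{Definitions and conventions}
A finite-dimensional Hopf algebra is defined over a finitely generated field, and our statements are not affected by extensions of algebraically closed fields. So we work over $\C$. Throughout, $H$ is a Hopf algebra of \emph{odd} dimension $n$ with antipode $S$, and $\Delta(h)=h_1\ot h_2$. Modules are finite-dimensional left modules. Standard facts on Hopf algebras and tensor categories can be found in \cite{Mo,EGNO}.

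We write $\Zb$ for the ring of algebraic integers and $\Zb_p$ for the valuation ring of $\Qb_p$, with $v(p)=1$. A \emph{place over $p$} is an embedding $\Qb\to\Qb_p$. A congruence at a place is taken modulo the maximal ideal of $\Zb_p$.

Let $R$ be the Grothendieck ring of $H$-modules, and $K$ the Grothendieck group of projective $H$-modules. The group $K$ is an $R$-bimodule and a ring without unit. If $z\mapsto\bar z$ is the natural map $K\to R$, then $zz'=\bar zz'$. We often identify a module with its class. The projective cover of $V$ is $P(V)$. Its duals, formed with $S$ and $S^{-1}$, are $V^*$ and ${}^*V$. The pairing $\langle P,V\rangle=\dim\Hom_H(P,V)$ between $K$ and $R$ satisfies
\begin{equation}\label{eq:adj}
\langle zy,x\rangle=\langle z,xy^*\rangle,\qquad \langle y^*z,x\rangle=\langle z,yx\rangle,\qquad \langle P,H\rangle=\dim P .
\end{equation}
The class $[H]$ has positive coefficients, and $x[H]=[H]x=\dim(x)[H]$. Adding a multiple of $p[H]$, we can represent any class in $R/pR$ or $K/pK$ by an actual module. By the Perron--Frobenius theorem, the eigenvalues of a module $V$ in any representation of $R$ are algebraic integers of absolute value at most $\dim V$.

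\subsection{On roots of operators and idempotents}

\begin{lem}\label{lem:root}
Let $F\subset\C$ be a finitely generated field, and let $\xi$ be a root of unity of order divisible by the prime $p$. There is a constant $c$ such that, for every square matrix $A$ over $F$ and every $a\ge c$, the multiplicity of $\xi$ as an eigenvalue of $A^{p^a}$ is divisible by $p^{a-c}$.
\end{lem}

\begin{proof}
We may assume that $\xi\in F$. The eigenvalues $\eta$ of $A$ with $\eta^{p^a}=\xi$ form a union of Galois orbits over $F$. Each field $F(\eta)$ contains a primitive $p^{a+1}$-th root of unity. Since $F\cap\Qb$ is a number field, $p^{a-c}$ divides $[F(\eta):F]$ for some $c$ that depends only on $F$.
\end{proof}

\begin{lem}\label{lem:idem}
Let $B$ be a commutative ring, free of finite rank over $\Z$, and let $T:B\to\Z$ be additive. Suppose that every class in $B/pB$ contains an element $x$ with $T(x^{p^a})\to0$ in $\Z_p$. Then $T$ vanishes on the idempotents of $B\ot\Zb_p$.
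\end{lem}

\begin{proof}
The ring $B\ot\Z_p$ is a product of complete local rings with finite residue fields. The Teichm\"uller elements $\lim_a x^{p^{a!}}$ span the product $B_0$ of their coefficient rings, so $T(B_0)=0$. Every idempotent of $B\ot\Zb_p$ lies in $B_0\ot_{\Z_p}\Zb_p$.
\end{proof}

\subsection{On cyclic operators and the antipode}\label{ss:cyc}
Let $\delta:H\to\C$ be an algebra map, and put $\tilde S(h)=\delta(h_1)S(h_2)$. For a module $X$, let $C(X)$ be its quotient by the elements $hx-\delta(h)x$. The space $C(V\ot W)$ is also the quotient of $V\ot W$ by the elements $hv\ot w-v\ot\tilde S(h)w$. Hence, if a linear map $\varphi:V\to V$ satisfies $\varphi(hv)=\tilde S^2(h)\varphi(v)$, then
\[
\rho(v^1\ot\cdots\ot v^j)=v^2\ot\cdots\ot v^j\ot\varphi(v^1)
\]
is well defined on $C(V^{\ot j})$, and $\rho^j=\varphi^{\ot j}$. We identify $H^{\ot(j-1)}$ with $C(H^{\ot j})$ by $y\mapsto1\ot y$.

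\begin{lem}\label{lem:pair}
There are group-like elements $g\in H$ and $\chi\in H^*$ such that
\begin{equation}\label{eq:pair}
S^2(h_1)\chi(h_2)\,g=g\,\chi(h_1)h_2\qquad(h\in H).
\end{equation}
In particular, $x^{**}\chi=\chi x$ for all $x\in R$.
\end{lem}

\begin{proof}
Radford's formula \cite{R} and the Nichols--Zoeller theorem give $S^{4n}=\id$. Put $t=\Tr(S^{2n})$, an odd integer. Take $\delta=\eps$, $V=H$, $\varphi=S^2$ and $j=2^a$. Then $(\rho^n)^j=(S^{2n})^{\ot(j-1)}$ has the eigenvalue $-1$ with multiplicity $(n^{j-1}-t^{j-1})/2$. In $\Q_2$ this tends to $(n^{-1}-t^{-1})/2$, and the limit is zero by Lemma \ref{lem:root}. So $t=n$ and $S^{2n}=\id$. Thus $S^2$ is a power of $S^4$, and \eqref{eq:pair} follows from Radford's formula.
\end{proof}

We fix $g$ and $\chi$. From now on $\delta=\chi^{-1}$ and $\varphi(v)=gv$. This is allowed since $\tilde S^2(h)=ghg^{-1}$, and it gives $\rho^j=\chi(g)^{-1}\id$.

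\subsection{On Yetter--Drinfeld modules}
Let $\Y$ be the category of finite-dimensional left Yetter--Drinfeld modules over $H$, with braiding $c(y\ot y')=y_{-1}y'\ot y_0$. Let $Z$ be its Grothendieck ring. It is commutative, and restriction maps it into the center of $R$. The projective cover of a simple object $L$ of $\Y$ is denoted by $Q(L)$. It is projective over $H$, and $\sum_L\dim L\,\dim Q(L)=n^2$.

An \emph{anti-Yetter--Drinfeld module} \cite{HKRS} is a left module and left comodule $X$ such that
\[
(hx)_{-1}\ot(hx)_0=h_1x_{-1}S^{-1}(h_3)\ot h_2x_0 .
\]
The map $\Omega(x)=x_{-1}x_0$ is a natural endomorphism of such modules. If $Y\in\Y$, then $Y\ot X$ is again an anti-Yetter--Drinfeld module. By \eqref{eq:pair}, the line with action $\chi$ and coaction $g$ is one as well. Tensoring with it on the right is an equivalence from $\Y$ to the category of anti-Yetter--Drinfeld modules. We use this equivalence to transport $\Omega$ to $\Y$.

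By \eqref{eq:pair}, the operator $\theta=\chi(g)^{-1}\Omega$ on $Y\in\Y$ is the composite of three maps: first $y\mapsto\chi(y_{-1})y_0$, then $w(y)=S^{-2}(y_{-1})y_0$, and then the action of $g$. The first and last are multiplicative on tensor products. The map $w$ is the inverse of the Drinfeld map $y\mapsto S(y_{-1})y_0$, and $w_{Y\ot Y'}=(w\ot w)c^2$. Therefore
\begin{equation}\label{eq:twist}
\theta_{Y\ot Y'}=(\theta_Y\ot\theta_{Y'})\,c_{Y',Y}\,c_{Y,Y'} .
\end{equation}

For an $H$-module $V$, the space $H\ot V$ is an anti-Yetter--Drinfeld module with coaction $\Delta\ot\id$ and action $h(x\ot v)=h_1xS^{-1}(h_3)\ot h_2v$. This construction is right adjoint to the forgetful functor. Let $I(V)$ be the corresponding object of $\Y$. The functor $I$ is exact. It preserves injective objects, hence projective ones. By adjunction,
\begin{equation}\label{eq:I}
[I(V):L]=\langle Q(L)\chi,V\rangle,\qquad Y\ot I(V)\cong I(Y\ot V)\quad(Y\in\Y).
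\end{equation}
In particular, every simple $L$ occurs in $I(H)$. With $P_j(h)=h_1h_2\cdots h_j$, we have
\begin{equation}\label{eq:Om}
\Omega^j(x\ot v)=x_1\ot P_j(x_2)v\qquad\text{on }I(V).
\end{equation}
The map $x\ot w\ot v\mapsto x_1\ot x_2v\ot w$ is an isomorphism $I(W\ot V)\to I(V\ot W)$ in $\Y$. To check linearity, use $S^{-1}(h_2)h_1=\eps(h)$. Taking $W=V^{\ot(j-1)}$ gives an automorphism $A$ of $I(V^{\ot j})$ with
\begin{equation}\label{eq:A}
A^j=\Omega .
\end{equation}

The eigenvalues of $\Omega$ are roots of unity (compare \cite{EG02}). Indeed, suppose that an eigenvalue $\xi\ne0$ on $I(H)$ is not, and let $F\ni\xi$ be a finitely generated field of definition. The polynomial $t^r-\xi$ is irreducible over $F$ for almost all primes $r$. By \eqref{eq:A}, these primes divide the multiplicity of $\xi$ on $I(H^{\ot r})\cong I(H)^{\oplus n^{r-1}}$. Hence they divide its multiplicity on $I(H)$, which is absurd.

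We write $\Omega(L)$ for the scalar by which $\Omega$ acts on a simple $L$. It is the only eigenvalue of $\Omega$ on $Q(L)$. The \emph{$p$-type} of $L$ is the $p$-part of $\Omega(L)$. Let $N$ be the least common multiple of the orders of the $\Omega(L)$. Taking $x=g$ in \eqref{eq:Om} shows that $g^N=1$.

\begin{prop}\label{prop:blocks}
Let $p$ be a prime.
\begin{enumerate}
\item[$(a)$] Let $L$ have nontrivial $p$-type. Then $[I(V^{\ot p^a}):L]\to0$ in $\Z_p$ for every module $V$, and $[I(E):L]=0$ for every central idempotent $E$ of $R\ot\Zb_p$.
\item[$(b)$] Multiplication by an idempotent of $Z\ot\Zb_p$ preserves the span of the simple objects of any given $p$-type.
\end{enumerate}
\end{prop}

\begin{proof}
Let $j=p^a$.

$(a)$ The operator $A$ acts on $\Hom(Q(L),I(V^{\ot j}))$, where the only eigenvalue of $A^j$ is $\Omega(L)$. So Lemma \ref{lem:root} gives the first claim. For the second, apply Lemma \ref{lem:idem} to the center of $R$, which contains $[H]$.

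$(b)$ Let $L,M$ be simple of different $p$-types, and let $Y\in\Y$. Consider the following automorphism of $Y^{\ot j}\ot M$: braid the first factor past the other copies of $Y$, apply $\theta_Y$ to it, and then apply its double braiding with $M$. The $j$-th power of the underlying braid is the full twist. By \eqref{eq:twist}, the $j$-th power of the automorphism is therefore $\theta_{Y^{\ot j}\ot M}(\id\ot\theta_M^{-1})$. Its only eigenvalue on $\Hom(Q(L),Y^{\ot j}\ot M)$ is $\Omega(L)/\Omega(M)$. By Lemma \ref{lem:root}, $[Y^{\ot j}\ot M:L]\to0$. Now apply Lemma \ref{lem:idem} to $T(y)=[yM:L]$.
\end{proof}

For $j\equiv1\pmod N$ and $P$ projective, let $c_j(P)$ be the trace of $\chi(g)\rho$ on $C(P^{\ot j})$. The $j$-th power of this operator is the identity, and $c_1(P)=\dim C(P)=\langle P,\chi^{-1}\rangle$.

\begin{lem}\label{lem:cj}
The maps $c_j$ extend to additive maps $K\to\Zb$. Let $z\in K$.
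\begin{enumerate}
\item[$(a)$] There is a polynomial $\pi_z\in\Qb[t]$ with $c_j(z)=\pi_z(j)$ for all $j>1$, $j\equiv1\pmod N$.
\item[$(b)$] If such a $j$ is a power of a prime $r$, then $c_j(z)\equiv c_1(z^j)$ at every place over $r$.
\end{enumerate}
\end{lem}

\begin{proof}
The only summands of $(P\oplus P')^{\ot j}$ fixed by the rotation are $P^{\ot j}$ and $P'^{\ot j}$. This gives additivity. Part $(b)$ holds for actual modules because all eigenvalues are congruent to $1$, and hence it holds in general.

For $(a)$, let $z=Ha$ with $a$ idempotent. Let $a^{(i)}$ be right multiplication by $a$ on the $i$-th factor of $C(H^{\ot j})$. These are commuting idempotents, and $a^{(i)}\rho=\rho a^{(i+1)}$ with indices modulo $j$. So $\Tr(\rho a^{(1)}\cdots a^{(j)})=\Tr(\rho a^{(1)})$. On $H^{\ot(j-1)}$, the operator $\rho a^{(1)}$ is
\[
x^1\ot\cdots\ot x^{j-1}\longmapsto\tilde S(x^1)\cdot(x^2\ot\cdots\ot x^{j-1}\ot ga).
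\]
Contracting the factors $x^{j-1},\dots,x^2$ in turn, we see that its trace equals the trace of $x\mapsto P_{j-1}(\tilde S(x))\,ga$ on $H$. Since $\Omega^N$ is unipotent, \eqref{eq:Om} shows that $P_{j-1}$ is a polynomial function of $j$ for $j\equiv1\pmod N$. The resulting polynomial $\pi_z$ takes algebraic values at infinitely many integers, so it has algebraic coefficients.
\end{proof}

\begin{prop}\label{prop:cauchy}
For every prime $p$ dividing $n$, some simple object of $\Y$ has nontrivial $p$-type.
\end{prop}

\begin{proof}
Let $\pi=\pi_H$. By Lemma \ref{lem:cj}, for almost all primes $r\equiv1\pmod N$ we have $\pi(0)\equiv\pi(r)\equiv n^{r-1}\equiv1$ at the places over $r$. Hence $\pi(0)=1$. If $p\nmid N$, take $j$ to be a large power of $p$ with $j\equiv1\pmod N$. Then $n^{j-1}\equiv\pi(j)\equiv1$ at a place over $p$, so $p\nmid n$.
\end{proof}

\section{Characters of the Grothendieck ring}\label{sec:char}

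From here on, \emph{character} means the character $\psi$ of an irreducible representation $\pi_\psi$ of $R\ot\Qb$. An example is $\dim$, and all the others vanish on $[H]$. Each $Y\in Z$ acts in $\pi_\psi$ by a scalar $\omega_\psi(Y)$.

\subsection{On codegrees}
The linear functionals on $R$ form a bimodule by $(aTb)(x)=T(bxa)$. Put
\[
\hat T=\sum_{V\text{ simple}}T(V^*)\,P(V)\chi^{-1},
\]
and let $\Gamma(T)$ be the image of $\hat T$ under $z\mapsto\bar z$. The element $\hat T$ is characterized by $\langle\hat T\chi,x\rangle=T(x^*)$. By \eqref{eq:adj} and Lemma \ref{lem:pair}, both $T\mapsto\hat T$ and $\Gamma$ are bimodule maps. Note that $\Gamma(\dim)=[H]$ and $c_1(\hat T)=T(1)$.

Let $\psi$ be a character of degree $k$. For a $k\times k$ matrix $A$, put $T_A=\Tr(A\pi_\psi(\cdot))$. The map $A\mapsto\pi_\psi\Gamma(T_A)$ is a bimodule endomorphism of the matrix algebra, so
\begin{equation}\label{eq:f}
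\pi_\psi\Gamma(T_A)=f_\psi A
\end{equation}
for a scalar $f_\psi$, the \emph{codegree} of $\psi$. The element $\Gamma(T_A)$ is annihilated by $\ker\pi_\psi$, so it acts by zero in the other irreducible representations. Since $\Gamma(\psi)\in R\ot\Zb$, the codegree is an algebraic integer. Also $f_{\gamma\psi}=\gamma(f_\psi)$ for $\gamma\in\Gal(\Qb/\Q)$. If $f_\psi\ne0$, then $e_\psi=\Gamma(\psi)/f_\psi$ is a central idempotent, and $\pi_\psi$ identifies $e_\psi(R\ot\Qb)$ with the matrix algebra.

\begin{lem}\label{lem:bound}
All conjugates of $f_\psi$ have absolute value at most $n$. If $\psi\ne\dim$ and $f_\psi/n$ is a nonzero algebraic integer, then $H$ has a nontrivial central group-like element.
\end{lem}

\begin{proof}
Equation \eqref{eq:f} says that $\sum_V\pi_\psi(V^*)\ot\pi_\psi(P(V)\chi^{-1})=f_\psi\sum_{i,j}E_{ij}\ot E_{ji}$. Hence $\sum_VV^*P(V)\chi^{-1}$ acts in $\pi_\psi$ by $kf_\psi$. This element is the class of a module of dimension $n$, so $k|f_\psi|\le n$. The same holds for the conjugates.

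Under the second hypothesis, $k=1$ and $|f_\psi|=n$. Then $|\psi(V)|=\dim V$ and $|\psi(P(V))|=\dim P(V)$ for all simple $V$. So $\lambda(V)=\psi(V)/\dim V$ is constant on each block of $H$. Moreover $\lambda(U)=\lambda(V)\lambda(V')$ whenever $U$ is a composition factor of $V\ot V'$. The central element acting by $\lambda$ on each block is therefore group-like. It is not $1$, since $\psi\ne\dim$.
\end{proof}

\begin{lem}\label{lem:cyclo}
The codegree $f_\psi$ lies in the $N$-th cyclotomic field.
\end{lem}

\begin{proof}
Assume $f_\psi\ne0$. Let $T_0$ be the sum of the Galois conjugates $\psi'$ of $\psi$. For $y\in R$, put $z=y\hat T_0\in K$. For every $r$,
\[
c_1(z^r)=T_0(\bar z^{\,r-1}y)=\sum_{\psi'}f_{\psi'}^{\,r-1}\psi'(y^r).
\]
By Lemma \ref{lem:cj}, this is congruent to $\pi_z(0)$ at the places over almost all primes $r\equiv1\pmod N$. Also $\psi'(y^r)\equiv\psi'(y)^r$ at these places.

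Let $\gamma\in\Gal(\Qb/\Q)$ fix the $N$-th roots of unity. By Chebotarev's theorem, its restriction to a fixed Galois number field containing all the numbers involved is a Frobenius element for infinitely many such $r$. Thus
\[
\sum_{\psi'}\frac{\gamma(f_{\psi'})}{f_{\psi'}}\,(\gamma\psi')(y)=\pi_z(0).
\]
The right side does not depend on $\gamma$, so it equals $T_0(y)$. Since $y$ is arbitrary and characters are linearly independent, $\gamma(f_\psi)=f_\psi$.
\end{proof}

\begin{lem}\label{lem:val}
Suppose that $v(f_\psi)<1$ at some place over $p$. Let $O$ be the orbit of $\psi$ under the inertia group of this place. Then $\sum_{\psi'\in O}e_{\psi'}\in R\ot\Zb_p$, and $|O|$ divides $p^i(p-1)$ for some $i$.
\end{lem}

\begin{proof}
Let $F_0$ be the maximal unramified extension of $\Q_p$, and let $F$ be generated over $F_0$ by the values of $\psi$. The extension $F/F_0$ is totally ramified of degree $t=|O|$. Its different has valuation at least $(t-1)/t$. So if $y\in F$ and $v(y)\ge-(t-1)/t$, the functional $\Tr_{F/F_0}(y\psi)$ is integral on $R$. Its image under $\Gamma$ lies in $R\ot\Zb_p$ and acts in $\pi_\psi$ by $yf_\psi$. It follows that $v(f_\psi)\ge(t-1)/t$.

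Since $f_\psi\in F$ and $v(f_\psi)<1$, equality holds. Taking $y=1/f_\psi$ gives the first claim. By Lemma \ref{lem:cyclo}, the denominator $t$ of $v(f_\psi)$ divides the ramification index of $p$ in a cyclotomic field. This gives the second.
\end{proof}

\subsection{On the traces of the powers of $\Omega$}\label{ss:nu}
Let $e\in H$ be $1/n$ times the character of the regular representation of $H^*$. It is a cocommutative idempotent with $\eps(e)=1$. For $j\ge1$, put
\[
\nu_j(V)=\frac1n\Tr\bigl(\Omega^j|_{I(V)}\bigr).
\]
Since $H$ is a free $H^*$-module of rank one, \eqref{eq:Om} gives $\nu_j(V)=\Tr(P_j(e)|_V)$. The iterated coproducts of $e$ are cyclically invariant. So $\nu_j(V)$ is the trace of a cyclic permutation of the factors on the subspace $e\cdot V^{\ot j}$. It is therefore a sum of $j$-th roots of unity, and for every prime $r$,
\begin{equation}\label{eq:frob}
\nu_{rj}(V)^r\equiv\nu_j(V^{\ot r})\pmod{r\Zb}.
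\end{equation}

\begin{lem}\label{lem:nu}
If $\nu_j$ takes values in $\Z$, then $\nu_j=\sum_\psi w_\psi\psi$, where the $w_\psi$ are rational and constant on Galois orbits. This applies in particular to $\nu_1$. Moreover, there is a nonzero $Y\in\Y$, projective over $H$, with $\langle Y\chi,x\rangle=\nu_1(x)$ for all $x\in R$.
\end{lem}

\begin{proof}
For a prime $r\nmid N$, the functional $\nu_{rj}$ is a Galois conjugate of $\nu_j$, so it equals $\nu_j$. By \eqref{eq:frob}, $\nu_j(x^r)\equiv\nu_j(x)\pmod r$ for all $x\in R$. Hence $\nu_j$ vanishes on nilpotent elements. It satisfies $\nu_j(xy)=\nu_j(yx)$ because $I(W\ot V)\cong I(V\ot W)$. So $\nu_j=\sum w_\psi\psi$ with $w_\psi\in\Qb$.

The same congruence and Chebotarev's theorem give $\sum w_\psi\,\gamma\psi=\sum w_\psi\psi$ for all $\gamma\in\Gal(\Qb/\Q)$. Thus $w_{\gamma\psi}=w_\psi$. Since $\nu_j$ is rational, we also have $w_{\gamma\psi}=\gamma(w_\psi)$.

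Finally, $\nu_1(V)=\dim eV=\langle He,V\rangle$. The regular module $H$ is an anti-Yetter--Drinfeld module with coaction $x\mapsto x_1S^{-1}(x_3)\ot x_2$. As $e$ is cocommutative, $e_1S^{-1}(e_3)\ot e_2=1\ot e$, so $He$ is a subcomodule. Take $Y$ to be the corresponding object of $\Y$.
\end{proof}

\section{Hopf algebras of dimension $mq$}\label{sec:mq}

Throughout this section $n=mq$, where $m$ is odd and square-free and $q>(2m)^{46}$ is prime. In the first two subsections we assume that
\begin{equation}\label{eq:hyp}
\text{$H$ has no nontrivial central group-like element.}
\end{equation}

\subsection{A character attached to $q$}
For $Y\in\Y$ and a root of unity $\zeta$ of $q$-power order, let $Y^\zeta$ be the direct summand of $Y$ whose composition factors have $q$-type $\zeta$. Put $\mu_\zeta(V)=\dim I(V)^\zeta$.

Choose $M\ge1$ congruent to $1$ modulo the $q$-part of $N$, and divisible by $m$ and by the prime-to-$q$ part of $N$. By Proposition \ref{prop:cauchy}, $q\mid N$, so $q\nmid M$. Write $\nu=\nu_M$. Then
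\[
n\nu=\sum_\zeta\zeta\mu_\zeta .
\]
The values of $\nu$ are also sums of $M$-th roots of unity, so they lie in $\Z$.

The linear relations among roots of unity of $q$-power order are spanned by the sums over the cosets of the subgroup of order $q$. Therefore $\mu_\zeta$ is constant on each such coset, except that $\mu_1=\mu_\eta+n\nu$ for $\eta$ of order $q$. Let $\Xi$ contain one element different from $1$ in each coset, and put $\mu=\sum_{\zeta\in\Xi}\mu_\zeta$. Then $n(\dim-\nu)=\sum_\zeta(1-\zeta)\mu_\zeta=q\mu$. Hence
\begin{equation}\label{eq:mu}
\mu=m(\dim-\nu),\qquad 0\le\mu(V)\le2m\dim V,\qquad \mu(H)>0,
\end{equation}
where the last inequality comes from Proposition \ref{prop:cauchy}.

\begin{lem}\label{lem:Y}
There is $Y\in\Y$ with $q\nmid\dim Y$ such that $\omega_\psi(Y)=u_\psi f_\psi$ for every character $\psi$, where $u_\psi\in\Q$.
\end{lem}

\begin{proof}
Suppose that $Y$ is projective over $H$, and that $x\mapsto\langle Y\chi,x\rangle$ is a rational combination of characters. Then so is $T(x)=\langle Y\chi,{}^*x\rangle$, say $T=\sum u_\psi\psi$. Since $Y=\Gamma(T)$ in $R$, we get $\omega_\psi(Y)=u_\psi f_\psi$.

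By Lemma \ref{lem:nu} and \eqref{eq:I}, there are two such modules. One corresponds to $\nu_1$ and has dimension $\nu_1(H)$. The other is $\bigoplus Q(L)^{\oplus\dim L}$, summed over the $L$ with $q$-type in $\Xi$. It corresponds to $\mu$ and has dimension $\mu(H)=m(n-\nu(H))$. If $q\nmid\nu(H)$, we take the second.

Suppose that $q\mid\nu(H)$. For each prime $p\mid m$, \eqref{eq:frob} gives $\nu(H)^p\equiv n^{p-1}\nu_{M/p}(H)\equiv0$ modulo $p$. So $n\mid\nu(H)$. The eigenvalues of $\Omega^M$ on $I(H)$ include $1$ or at least have odd order, and they are not all equal to $1$. Thus $\nu(H)\ne\pm n$, and so $\nu(H)=0$. It follows that $\mu_1(H)=\mu_\eta(H)\le n^2/q$ for $\eta$ of order $q$.

Now average the rational number $n\nu_1(H)=\Tr(\Omega|_{I(H)})$ over the automorphisms of the $N$-th cyclotomic field that fix the roots of unity of order prime to $q$. A root of unity of order $q^i$ has average $1$, $-1/(q-1)$ or $0$, according as $i=0$, $i=1$ or $i\ge2$. Hence $n\nu_1(H)\le\mu_1(H)+\mu_\eta(H)\le2nm$. So $0<\nu_1(H)<q$, and we take the first module.
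\end{proof}

\begin{prop}\label{prop:psi}
There are a character $\psi\ne\dim$ and an integer $c$ prime to $q$ with the following properties.
\begin{enumerate}
\item[$(a)$] The coefficient of $\psi$ in $\mu$ is nonzero.
\item[$(b)$] The number $\phi=f_\psi/q$ is an algebraic integer. At every place over $q$ we have $\phi\equiv c$, and $\omega_\psi(y)\equiv\dim y$ for all $y\in Z$.
\item[$(c)$] The $\Q$-algebra $\pi_\psi(R\ot\Q)$ has dimension at least $q/(4m^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
$(a)$ By Lemma \ref{lem:nu} we can write $\mu=\sum w_\psi\psi$ with $w_\psi\in\Q$. Here $w_{\dim}=\mu(H)/n\ne0$.

Let $V$ be a module whose class in $R/qR$ is a primitive idempotent of dimension $1$ modulo $q$. Then $\epsilon=\lim_aV^{q^a}$ is a primitive idempotent of $R\ot\Z_q$, and $\dim\epsilon=1$. The ring $\Lambda=\epsilon(R\ot\Zb_q)\epsilon$ is local. Thus, in any representation, all eigenvalues of $x\in\Lambda$ on the image of $\epsilon$ are congruent to $\dim x$.

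By Proposition \ref{prop:blocks}$(a)$, $\mu(\epsilon)=0$. Fix a place over $q$. There must be a character $\psi\ne\dim$ with $w_\psi\ne0$ and $\psi(\epsilon)\ne0$ at this place.

$(b)$ Let $E$ be the primitive idempotent of $Z\ot\Z_q$ with $\dim E=1$. By \eqref{eq:I} and Proposition \ref{prop:blocks}$(b)$, we have $I(Ex)^\zeta=E\cdot I(x)^\zeta$ for $x\in R$. Taking dimensions gives $\mu(Ex)=\mu(x)$. Since $w_\psi\ne0$, we get $\omega_\psi(E)=1$ at every place over $q$. This means that $\omega_\psi\equiv\dim$.

Take $Y$ as in Lemma \ref{lem:Y}. Then $u_\psi f_\psi\equiv\dim Y\not\equiv0$ at every place over $q$. So $f_\psi\ne0$, and $v(f_\psi)=-v(u_\psi)$ is the same integer at all these places. This integer is at most $1$, because the conjugates of $f_\psi$ are bounded by $n<q^2$. If it were $0$, then $e_\psi\epsilon$ would be a nonzero idempotent of $\Lambda$ of dimension zero. Hence it is $1$. We take $c\equiv\dim Y/(qu_\psi)$ modulo $q$.

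$(c)$ The conjugates of $\phi$ have absolute value at most $m$. The field $F=\Q(\phi)$ is abelian by Lemma \ref{lem:cyclo}, and it is contained in the field of values of $\psi$. Suppose that $\phi$ has a conjugate $\phi'\ne\phi$. By $(b)$, the positive integer $\Tr_{F/\Q}(|\phi-\phi'|^2)$ is divisible by $q$. It is at most $4m^2[F:\Q]$, which proves $(c)$ in this case.

Suppose now that $\phi\in\Z$. Let $T_0$ be the sum of the conjugates $\psi'$ of $\psi$. Put $E_0=\sum e_{\psi'}$ and $D=T_0(\epsilon)$, a positive integer. For $x\in R$,
\[
T_0(x\epsilon)=T_0(\epsilon x\epsilon)\equiv D\dim x\pmod{q\Z_q}.
\]
Applying $\Gamma$ to the integral functional $(\epsilon T_0-D\dim)/q$, we find that
\[
\phi\,\epsilon E_0-D[H]/q\in\Lambda .
\]
This element has dimension $-Dm$, and it has the eigenvalue $\phi$ on the image of $\pi_\psi(\epsilon)$. Therefore $q$ divides $\phi+Dm$, which is nonnegative. If $\phi+Dm=0$, then $f_\psi=-n$, contrary to Lemma \ref{lem:bound} and \eqref{eq:hyp}. So $q\le2Dm$. Since $D\le T_0(1)\le\dim_\Q\pi_\psi(R\ot\Q)$, we are done.
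\end{proof}

We fix such a character $\psi$.

\begin{prop}\label{prop:large}
There is a simple object $L$ of $\Y$ with $q\mid\dim Q(L)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:bound} and \eqref{eq:hyp}, $f_\psi/n$ is not an algebraic integer. Since $q\mid f_\psi$ and $m$ is square-free, $v(f_\psi)<1$ at a place over some prime $p\mid m$. Let $O$ be as in Lemma \ref{lem:val}, and put $E=\sum_{\psi'\in O}e_{\psi'}$. Note that $q\nmid|O|$, because $q>p$.

By Proposition \ref{prop:cauchy}, there is a simple $L$ of nontrivial $p$-type. Put $T(x)=[I({}^*x):L]$. Proposition \ref{prop:blocks}$(a)$ gives $T(E)=0$. On the other hand, $\Gamma(T)=Q(L)$ by \eqref{eq:I}. So \eqref{eq:f} gives $T(e_{\psi'})=k\,\omega_{\psi'}(Q(L))/f_{\psi'}$, where $k$ is the degree of $\psi$. Consequently
\[
\sum_{\psi'\in O}\frac{\omega_{\psi'}(Q(L))}{f_{\psi'}/q}=0 .
\]
Reduce this at a place over $q$. By Proposition \ref{prop:psi}$(b)$, each term is congruent to $\dim Q(L)/c$. Hence $q$ divides $|O|\dim Q(L)$.
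\end{proof}

\subsection{Yetter--Drinfeld modules of small dimension}
Put $b=8m^3$.

\begin{lem}\label{lem:small}
The category $\Y$ contains:
\begin{enumerate}
\item[$(a)$] nonzero objects $Y_1,\dots,Y_{q-1}$ of dimension at most $2mb$, such that the composition factors of $Y_i$ have a common $q$-type $\zeta_i$, and the $\zeta_i$ are distinct;
\item[$(b)$] a nonzero projective object of dimension at most $2mb^2$.
\end{enumerate}
Moreover, $\dim Q(\one)\le4m^2b^3$.
\end{lem}

\begin{proof}
Call a simple $H$-module $U$ \emph{small} if $\dim U\dim P(U)\le b$. Fewer than $n/b=q/(8m^2)$ simple modules are not small. By Proposition \ref{prop:psi}$(c)$, the small ones span a subspace of $\pi_\psi(R\ot\Q)$ of dimension greater than $n/b$. In particular, a small $U$ exists. As $P(\C)$ is a summand of $U^*\ot P(U)$, we get $\dim P(\C)\le b$.

If $y\in R\ot\Q$ and $\mu(xy)=0$ for all $x$, then $\pi_\psi(y)=0$ by Proposition \ref{prop:psi}$(a)$. So the functionals $x\mapsto\mu(xU)$, with $U$ small, span a space of dimension greater than $n/b$.

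Let $V$ be a simple module of least dimension $d$ among those with $\mu(V)>0$. A small $U$ has dimension at most $\sqrt b$. Hence the functionals above vanish on all simple modules of dimension less than $d/\sqrt b$. There are at most $nb/d^2$ other simple modules. Thus $nb/d^2>n/b$, that is, $d<b$. It follows that $\dim P(V)\le d\dim P(\C)\le b^2$.

Choose $\zeta\in\Xi$ with $\mu_\zeta(V)>0$. Let $\zeta_1,\dots,\zeta_{q-1}$ be distinct elements of its coset, all different from $1$. Put $Y_i=I(V)^{\zeta_i}$ and $Q=I(P(V))^{\zeta_1}$. Then $Q$ is projective and maps onto $Y_1$. The bounds in $(a)$ and $(b)$ follow from \eqref{eq:mu}. Finally, $Q(\one)$ is a summand of $Y_1^*\ot Q$.
\end{proof}

Let $\Y_0$ be the full subcategory of $\Y$ formed by the objects all of whose composition factors occur in tensor products of objects of dimension at most $2mb^2$. It is a tensor subcategory. By Lemma \ref{lem:small}$(b)$ it contains a nonzero projective object of $\Y$, so it contains $Q(\one)$.

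\begin{prop}\label{prop:proper}
We have $\Y_0\ne\Y$.
\end{prop}

\begin{proof}
Let $L$ be simple with $q\nmid\dim Q(L)$. We first bound $\dim L$. Let $E$ be the primitive idempotent of $Z\ot\Z_q$ with $\dim E=1$. The elements $EY_i$ have nonzero dimension. By Proposition \ref{prop:blocks}$(b)$, they are supported on distinct $q$-types. So they are linearly independent. Since $EQ(L)$ is a unit of the local ring $E(Z\ot\Z_q)$, the $q-1$ classes $Q(L)Y_i$ are linearly independent as well.

Each of these classes is a sum of classes $Q(U)$ with $U$ simple. If $Q(U)$ occurs in $Q(L)\ot Y_i$, then $L$ is a composition factor of $U\ot Y_i^*$, and so $\dim U\ge\dim L/(2mb)$. Since $\sum_U(\dim U)^2\le n^2$, there are at most $(2mbn/\dim L)^2$ such $U$. Therefore
\[
\dim L\le\frac{2mbn}{\sqrt{q-1}} .
\]

Now let $\dim Y\le2mb^2$, and let $L'$ be a composition factor of $L\ot Y$. As $Q(L')$ is a summand of $Q(\one)\ot L'$,
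\[
\dim Q(L')\le4m^2b^3\cdot2mb^2\cdot\frac{2mbn}{\sqrt{q-1}}=\frac{2^{22}m^{23}}{\sqrt{q-1}}\,q<q .
\]
So $q\nmid\dim Q(L')$. We also have $\dim Q(\one)<q$. By induction on the number of tensor factors, $q\nmid\dim Q(L)$ for every simple object $L$ of $\Y_0$. Thus $\Y_0$ does not contain the object of Proposition \ref{prop:large}.
\end{proof}

\subsection{Central group-like elements}
We use three results on braided categories. For a tensor subcategory $\mathcal B$ of $\Y$, let $\mathcal B'$ be its centralizer, formed by the objects whose double braiding with every object of $\mathcal B$ is the identity.
\begin{enumerate}
\item[(i)] $\FPdim\mathcal B\cdot\FPdim\mathcal B'=n^2$, and hence $\mathcal B''=\mathcal B$. This is Shimizu's formula \cite[Section 4]{Sh}, applied to the nondegenerate category $\Y$.
\item[(ii)] If $X$ is a simple object of an integral nondegenerate braided fusion category $\mathcal B$, then $(\FPdim X)^2$ divides $\FPdim\mathcal B$ \cite[Theorem 2.11]{ENO}.
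\item[(iii)] A symmetric finite tensor category of odd Frobenius--Perron dimension is the category of representations of a finite group, with its usual braiding. This is a special case of Deligne's theorem \cite{D}.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $m$ be an odd square-free integer and $q>(2m)^{46}$ a prime. If $H$ is a Hopf algebra of dimension $mq$, then $H$ or $H^*$ has a nontrivial central group-like element.
\end{thm}

\begin{proof}
We may assume \eqref{eq:hyp}. By Proposition \ref{prop:proper} and (i), the category $\Y_0'$ is nontrivial. We claim that the symmetric category $\E=\Y_0\cap\Y_0'$ is nontrivial.

Suppose it is trivial. The projective cover of $\one$ in $\Y_0'$ is a quotient of $Q(\one)$, so it lies in $\E$. Hence $\Y_0'$ is semisimple. It is nondegenerate, because $\Y_0''=\Y_0$. By (i) and (ii), the dimension of each simple object $X\ne\one$ of $\Y_0'$ divides $n$. Since $X\notin\Y_0$, we have $\dim X>m$, and so $q\mid\dim X$. Then $\FPdim\Y_0'\equiv1\pmod{q^2}$. But $q^2\mid\FPdim\Y_0'$ by (ii). This proves the claim.

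Since $\E\subset\E'$, the integer $\FPdim\E$ divides $\FPdim\E'$. By (i), it divides $n$. By (iii), $\E$ is the category of representations of a nontrivial group of square-free order. Such a group is solvable, so it has a linear character of some prime order $r$. This gives a nontrivial one-dimensional Yetter--Drinfeld module with trivial self-braiding. Its action $\beta$ and its coaction $u$ are group-like elements of $H^*$ and $H$, not both trivial, and
\[
\beta^r=\eps,\qquad u^r=1,\qquad\beta(u)=1,\qquad \beta(h_1)\,uh_2=h_1u\,\beta(h_2)\quad(h\in H).
\]
If $\beta=\eps$, then $u$ is central in $H$. If $u=1$, then $\beta$ is central in $H^*$.

Suppose that both have order $r$. The space $W=\{h\in H: h_1\beta(h_2)=h\}$ has dimension $n/r$, because $H$ is free over $\C\langle\beta\rangle$. It is a left coideal. It is stable under left multiplication by $u$, because $\beta(u)=1$. By the Nichols--Zoeller theorem for relative Hopf modules, $W$ is free over $\C\langle u\rangle$. So $r^2\mid n$, a contradiction.
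\end{proof}

\section{Semisimplicity in square-free dimension}\label{sec:sqfree}

Let $u$ be a central group-like element of prime order $r$ in $H$. Then $H$ is a crossed product of $\C\langle u\rangle$ with the quotient Hopf algebra $H/(u-1)H$, which has dimension $n/r$. So $H$ is semisimple if and only if this quotient is. Semisimplicity is also preserved by duality, by the Larson--Radford theorem.

\begin{cor}\label{cor:red}
Let $m$ be an odd square-free integer such that all Hopf algebras of dimension dividing $m$ are semisimple. Then, for every prime $q>(2m)^{46}$, all Hopf algebras of dimension dividing $mq$ are semisimple.
\end{cor}

\begin{proof}
Theorem \ref{thm:main} applies to $m'q$ for every divisor $m'$ of $m$. Use the remarks above and induction on the dimension.
\end{proof}

\begin{thm}\label{thm:sqfree}
Let $n=p_1\cdots p_k$, where $p_1<\cdots<p_k$ are odd primes such that
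\begin{equation}\label{eq:lac}
p_{i+1}>(2p_1\cdots p_i)^{46}\qquad\text{for }2\le i<k .
\end{equation}
Then every Hopf algebra of dimension $n$ is semisimple. If moreover $p_i\nmid p_j-1$ for all $i<j$, then the only Hopf algebra of dimension $n$ is the group algebra of the cyclic group.
\end{thm}

\begin{proof}
Hopf algebras of dimension dividing $p_1p_2$ are group algebras or their duals, by \cite{Z,ZLY,EG98}. The first statement follows by repeated use of Corollary \ref{cor:red}.

Under the additional hypothesis, all groups of order dividing $n$ are cyclic. We prove the second statement for all divisors of $n$ by induction, starting from the divisors of $p_1p_2$. For any other divisor, Theorem \ref{thm:main} applies. After passing to the dual if necessary, $H$ is a crossed product of a central group algebra with the group algebra of a cyclic group. So $H$ is generated by a central subalgebra and one further element, and it is commutative. Hence it is the algebra of functions on a group, which must be cyclic.
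\end{proof}

\begin{cor}\label{cor:density}
Fix $k\ge1$. Among the integers $n\le x$ that are products of $k$ distinct primes, the proportion for which every Hopf algebra of dimension $n$ is semisimple tends to $1$ as $x\to\infty$.
\end{cor}

\begin{proof}
We may assume $k\ge2$. By Landau's theorem, the number of such $n$ has order of magnitude $x(\log\log x)^{k-1}/\log x$. Discard those with $n\le\sqrt x$. For the others, $p_k\ge x^{1/2k}$. So, given $p_1,\dots,p_{k-1}$, there are $O(x/(p_1\cdots p_{k-1}\log x))$ choices of $p_k$.

If Theorem \ref{thm:sqfree} does not apply to $n$, then either $p_1=2$, or $p_{i+1}\le p_i^{46k}$ for some $i<k$. By Mertens' theorem, the sum of $1/p$ over the primes $y\le p\le y^C$ is bounded in terms of $C$. In each case, therefore, one of the $k-1$ sums over $p_1,\dots,p_{k-1}$ contributes $O(1)$ instead of $O(\log\log x)$. For $i=k-1$ we use here that $p_{k-1}\ge x^{1/(92k^2)}$. So the number of exceptions is $O(x(\log\log x)^{k-2}/\log x)$.
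\end{proof}

\end{document}
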